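\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\tmG}{\tilde{\mathcal{G}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the limit theorem for Gaussians, balls, and spheres]
{A short proof of the high dimensional limit theorem for Gaussian, ball, and spherical maximal functions}
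\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heat semigroup in complex time, Hardy--Littlewood maximal operator, spherical maximal operator, dimension-free estimates}

\begin{abstract}
Ciccone and Wr\'obel showed that, for $1<p<\infty$, the maximal functions of the differences of Gaussian, ball, and spherical averages tend to zero in operator norm on $L^p(\R^d)$ as $d\to\infty$. Hence the three maximal operators have a common limiting norm $\lm(p)$. We give a short self-contained proof of their theorem, including its bounds for $\lm(p)$. One Fourier inversion in the squared radius writes the differences as integrals of increments of the heat semigroup in complex time, and these integrals are estimated by taking absolute values. We need no Bessel function estimates, no decomposition into scales, and no concentration inequality. Nor do we need the spherical maximal theorem: its dimension-free form in high dimensions comes out as a corollary. A refinement of the argument shows that the norms of the differences are of exact order $1/d$.
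\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $f$ be a Schwartz function on $\R^d$ and let $t>0$. Write $\mB_tf(x)$ and $\mS_tf(x)$ for the mean values of $f$ over the Euclidean ball and the sphere with center $x$ and radius $t$. The heat semigroup is
\begin{equation}\label{eq:heat}
\mG_zf(x)=\mG^d_zf(x)=(4\pi z)^{-d/2}\int_{\R^d}e^{-|v|^2/(4z)}f(x-v)\dd v,\qquad \re z>0.
\end{equation}
The Gaussian average with the same second moments as $\mS_t$ is\footnote{In \cite{CW25} the subscript is printed as $t/(2d)$. The multiplier $\exp(-2\pi^2t^2|\xi|^2/d)$ assigned to $\tmG_t$ and used in the proofs there is that of $\mG_{t^2/(2d)}$. This is also the normalization of \cite{CW26}.}
\[
\tmG_t=\mG_{t^2/(2d)}.
\]
For a family of operators $(\mA_t)_{t>0}$ put $\mA_*f=\sup_{t>0}|\mA_tf|$, and let $\|\mA_*\|_{L^p(\R^d)}$ be the operator norm of $\mA_*$ on $L^p(\R^d)$. We write $p'=p/(p-1)$.

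The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Ciccone and Wr\'obel {\cite[Theorem 1.1]{CW25}}]\label{thm:limit}
Let $p\in(1,\infty)$. Then
\begin{equation}\label{eq:diff}
\lim_{d\to\infty}\|(\mS-\tmG)_*\|_{L^p(\R^d)}=\lim_{d\to\infty}\|(\mS-\mB)_*\|_{L^p(\R^d)}=\lim_{d\to\infty}\|(\tmG-\mB)_*\|_{L^p(\R^d)}=0.
\end{equation}
The norms $\|\mG_*\|_{L^p(\R^d)}$, $\|\mB_*\|_{L^p(\R^d)}$, and $\|\mS_*\|_{L^p(\R^d)}$ converge, as $d\to\infty$, to a common limit $\lm(p)$, and
\begin{equation}\label{eq:bounds}
\max\Big\{\frac25\,p',1\Big\}\le\|\mG^1_*\|_{L^p(\R)}\le\lm(p)\le p'.
\end{equation}
\end{thm}

We obtain \eqref{eq:diff} in a quantitative form. Throughout, the exponents $p,q\in(1,\infty)$ and $\theta\in(0,1]$ are related by
\begin{equation}\label{eq:theta}
\frac1p=\frac\theta2+\frac{1-\theta}q.
\end{equation}
Given $p$, such a $q$ exists whenever $0<\theta<2\min\{1/p,1/p'\}$. For $p=2$ one may also take $\theta=1$ and $q=2$.

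\begin{thm}\label{thm:rate}
There is an absolute constant $C$ such that, if \eqref{eq:theta} holds, $d\ge8/\theta$, and $\mA\in\{\mS,\mB\}$, then
\[
\|(\mA-\tmG)_*\|_{L^p(\R^d)}\le Cq'\theta^{-1}d^{-\theta/2}.
\]
\end{thm}

The rest of Theorem \ref{thm:limit} comes from a statement about the heat semigroup alone. Its upper bound is classical. The other inequalities are from \cite{CW25}, with $2/5$ in place of $9/20$.

\begin{thm}\label{thm:gauss}
For $p\in(1,\infty)$ and $d\ge1$,
\[
\max\Big\{\frac9{20}\,p',1\Big\}\le\|\mG^d_*\|_{L^p(\R^d)}\le\|\mG^{d+1}_*\|_{L^p(\R^{d+1})}\le p'.
\]
\end{thm}

These two theorems immediately give the dimension-free estimates which \cite{CW25} takes as an input.

\begin{corollary}\label{cor:stein}
If \eqref{eq:theta} holds and $d\ge8/\theta$, then $\|\mS_*\|_{L^p(\R^d)}$ and $\|\mB_*\|_{L^p(\R^d)}$ are at most $p'+Cq'\theta^{-1}d^{-\theta/2}$.
\end{corollary}

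\begin{remark}
On $L^2$, Theorem \ref{thm:rate} gives the rate $d^{-1/2}$ for all three differences, while \cite[Theorem 1.2]{CW25} has $d^{-1/4}$ for $\mS-\mB$ and $d^{-1/16+\alpha}$, $\alpha>0$, for the other two. In the dimensions $3\le d\le7$, which we omit, that theorem amounts to the finiteness of the norms, known from \cite{St76}.
\end{remark}

Our tool for Theorem \ref{thm:rate} is an estimate for the increments
\[
\mD^y_t=\mG_{t/(1+iy)}-\mG_t,\qquad t>0,\quad y\in\R.
\]

\begin{thm}\label{thm:complex}
If \eqref{eq:theta} holds, then for all $d\ge1$ and $y\in\R$,
\[
\|\mD^y_*\|_{L^p(\R^d)}\le2q'\,|y|^\theta(1+y^2)^{(1-\theta)d/4}.
\]
\end{thm}

\subsection{Historical background}
The inequality
\begin{equation}\label{eq:doob}
\|\mG_*\|_{L^p(\R^d)}\le p',\qquad p\in(1,\infty),
\end{equation}
comes from the work of Rota \cite{Rota} and Stein \cite[Chapter IV, Section 4]{St70}. Stein \cite{St76} proved that $\mS_*$ is bounded on $L^p(\R^d)$ for $d\ge3$ and $p>d/(d-1)$. The method of rotations turns this into bounds for $\mS_*$ and $\mB_*$ which do not grow with $d$, see Stein \cite{St82}, Stein and Str\"omberg \cite{SS83}, and the survey \cite{DGM}. Kwa\'snicki \cite{Kw} derives such bounds also for the radial derivatives of $\mS_t$, starting from Stein's theorem on generalized spherical means. Of these results we use only \eqref{eq:doob}, and we include its proof.

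Ciccone and Wr\'obel \cite{CW25} prove \eqref{eq:diff} in four steps. They establish a maximal multiplier theorem on $L^2$ by a Littlewood--Paley decomposition and a Rademacher--Menshov inequality. They check its hypotheses through estimates for Bessel functions which are uniform in the order. They compare the spherical and Gaussian multipliers by a concentration inequality. Finally, they interpolate with the dimension-free spherical maximal theorem. Their paper was merged into \cite{CW26}, which keeps this scheme and extends it to log-concave densities. Later Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel \cite{CHMNW} showed that \eqref{eq:doob} is an equality. Quoting the comparison theorem of Ciccone and Wr\'obel, they concluded that $\lm(p)=p'$. We neither use nor reprove that equality.

Writing a sphere as a superposition of complex Gaussians is an old idea. For multipliers it is a classical contour integral for Bessel functions, see \cite[Section 6.2]{Wat}. Magyar \cite{Mag} combined such a representation with Minkowski's inequality to bound discrete spherical maximal functions, and it underlies the work of Magyar, Stein, and Wainger \cite{MSW}. Closest to our approach is the paper of Hormozi, Niksi\'nski, and Wr\'obel \cite{HNW} on dimension-free estimates in $\mathbb Z^d$. They pass the contour through a saddle point and approximate the ball and sphere multipliers by combinations of Gaussian ones. The errors are summed over polynomially many radii, and large radii are covered by earlier results which rest on the continuous theory. Lemma \ref{lem:inversion} is a continuous counterpart of their starting formula. What we add is the observation that on $\R^d$ the supremum over all radii can be moved inside the integral, after which one interpolation proves \eqref{eq:diff} for every $p$.

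\subsection{Structure of the paper and our methods}
Section \ref{sec:complex} proves Theorem \ref{thm:complex}. On $L^q$ we take the modulus of the kernel, which costs a factor $(1+y^2)^{d/4}$. On $L^2$ the square function argument of Stein \cite{St70,St76} gives the bound $|y|$, with no dependence on $d$.

In Section \ref{sec:identity} we write $\mS_t-\tmG_t$ and $\mB_t-\tmG_t$ as integrals of the increments $\mD^y$ against a weight of size $O(\sqrt d\,(1+y^2)^{-d/4})$. The decay of this weight exactly cancels the loss on $L^q$. On $L^p$ a factor $(1+y^2)^{-\theta d/4}$ is therefore left over. It confines the integral to $|y|$ of order $d^{-1/2}$, where the increments are small. This gives Theorems \ref{thm:rate} and \ref{thm:limit} in Section \ref{sec:main}.

Section \ref{sec:gauss}, which does not depend on the other sections, proves Theorem \ref{thm:gauss}, including \eqref{eq:doob}. Beyond calculus, Sections \ref{sec:complex}--\ref{sec:gauss} use only Fourier inversion, Plancherel's theorem, the Riesz--Thorin theorem, Stirling's formula, and Doob's inequality.

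Section \ref{sec:concluding} is not needed for Theorem \ref{thm:limit}. There we find the exact rate of convergence in \eqref{eq:diff}.

\subsection{Notation}
\begin{enumerate}
\item We set $n=d/2$. Powers and logarithms on the right half-plane are principal. The symbol $X\lesssim Y$ stands for $X\le CY$ with an absolute constant $C$. In $X\lesssim_pY$ the constant may depend on $p$.
\item With $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$, the operator $\mG_z$ has multiplier $e^{-4\pi^2z|\xi|^2}$. In particular $|\mG_zf(x)|\le\|\widehat f\|_1$ for $\re z>0$.
\item Operator norms are taken over Schwartz functions. For families built from $\mG_z$ and $\mB_t$ the same bounds then hold on all of $L^p$ by Fatou's lemma, because the kernels lie in $L^{p'}$.
\item A \emph{linearization} of $\mA_*$ is an operator $f\mapsto\mA_{\tau(x)}f(x)$, where $\tau\colon\R^d\to(0,\infty)$ is measurable and takes finitely many values. All our families are continuous in $t$. Hence, by monotone convergence, the norm of $\mA_*$ is the supremum of the norms of its linearizations.
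\end{enumerate}

\section{Proof of Theorem \ref{thm:complex}}\label{sec:complex}

By \eqref{eq:heat}, the modulus of the kernel of $\mG_{t/(1+iy)}$ is $(1+y^2)^{d/4}$ times the kernel of $\mG_t$. Thus \eqref{eq:doob} gives
\begin{equation}\label{eq:Lq}
\|\mD^y_*\|_{L^q(\R^d)}\le2q'(1+y^2)^{d/4}.
\end{equation}
We claim that
\begin{equation}\label{eq:L2}
\|\mD^y_*\|_{L^2(\R^d)}\le|y|.
\end{equation}
The theorem follows from \eqref{eq:Lq} and \eqref{eq:L2} by the Riesz--Thorin theorem, applied to each linearization.

To prove \eqref{eq:L2}, put $z=1/(1+iy)$ and $a(s)=e^{-zs}-e^{-s}$, so that $\mD^y_t$ has multiplier $a(4\pi^2t|\xi|^2)$. For Schwartz $f$, the function $F(t)=\mD^y_tf(x)$ is $C^1$ on $[0,\infty)$ and vanishes at $0$. Hence
\[
\sup_{t>0}|F(t)|^2\le\int_0^\infty2|F(t)||F'(t)|\dd t\le\int_0^\infty\big(|F(t)|^2+|tF'(t)|^2\big)\frac{\dd t}t.
\]
Integrate in $x$, use Plancherel's theorem, and substitute $s=4\pi^2t|\xi|^2$. The result is
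\[
\|\mD^y_*f\|_2^2\le\|f\|_2^2\int_0^\infty\big(|a(s)|^2+|sa'(s)|^2\big)\frac{\dd s}s.
\]
For $\re\alpha,\re\beta>0$ we have $\int_0^\infty(e^{-\alpha s}-e^{-\beta s})\frac{\dd s}s=\log\beta-\log\alpha$ and $\int_0^\infty se^{-\alpha s}\dd s=\alpha^{-2}$. Expanding the squares and using $\re z=|z|^2=(1+y^2)^{-1}$, we find
\begin{align*}
\int_0^\infty|a(s)|^2\frac{\dd s}s&=\log\frac{|1+z|^2}{4\re z}=\log\Big(1+\frac{y^2}4\Big)\le\frac{y^2}4,\\
\int_0^\infty|sa'(s)|^2\frac{\dd s}s&=\frac14+\frac{|z|^2}{4(\re z)^2}-\re\frac{2z}{(1+z)^2}=\frac{y^2}4-\re\frac{y^2}{2(2+iy)^2}\le\frac{3y^2}8.
\end{align*}
The sum is at most $y^2$, which proves \eqref{eq:L2}. \qed

\section{An auxiliary identity for spheres and balls}\label{sec:identity}

Recall that $n=d/2$. To treat both averages at once, let $k=n$ if $\mA=\mS$ and $k=n+1$ if $\mA=\mB$.

\begin{lemma}\label{lem:inversion}
Let $d\ge3$ and $\mA\in\{\mS,\mB\}$. For every Schwartz function $f$, $t>0$, and $x\in\R^d$,
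\begin{equation}\label{eq:inversion}
(\mA_t-\tmG_t)f(x)=c_d\int_\R\frac{e^{iny}}{(1+iy)^k}\,\mD^y_{t^2/(2d)}f(x)\dd y,\qquad c_d=\frac{e^n\Gamma(n+1)}{2\pi n^n}\lesssim\sqrt d.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=t^2/(2d)$ and $w=1+iy$. We first check that
\begin{equation}\label{eq:laplace}
w^{-k}\mG_{\tau/w}f(x)=\frac1{\Gamma(k)}\int_0^\infty e^{-ws}s^{k-1}\mA_{2\sqrt{\tau s}}f(x)\dd s.
\end{equation}
For spheres this is \eqref{eq:heat} in polar coordinates with $|v|=2\sqrt{\tau s}$, since the unit sphere has area $2\pi^n/\Gamma(n)$. The case of balls follows by one integration by parts, because
\[
ns^{n-1}\mS_{2\sqrt{\tau s}}f(x)=\partial_s\big(s^n\mB_{2\sqrt{\tau s}}f(x)\big).
\]

Let $\rho(s)=s^{k-1}e^{-s}/\Gamma(k)$, so that $\int_0^\infty e^{-iys}\rho(s)\dd s=w^{-k}$. Subtracting $w^{-k}\mG_\tau f(x)$ from \eqref{eq:laplace} gives
\[
(1+iy)^{-k}\mD^y_\tau f(x)=\int_0^\infty e^{-iys}\Phi(s)\dd s,\qquad\Phi(s)=\rho(s)\big(\mA_{2\sqrt{\tau s}}f(x)-\mG_\tau f(x)\big).
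\]
Since $k>1$, the function $\Phi$, extended by zero, is continuous and integrable on $\R$. The left-hand side is integrable in $y$, as $|\mD^y_\tau f(x)|\le2\|\widehat f\|_1$. So Fourier inversion holds at every $s$. At $s=n$ it is \eqref{eq:inversion}, because $2\sqrt{\tau n}=t$ and $2\pi\rho(n)=1/c_d$ for both values of $k$. The bound on $c_d$ is Stirling's formula.
\end{proof}

\section{Proofs of the main results -- Theorems \ref{thm:limit} and \ref{thm:rate}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:rate}}
In \eqref{eq:inversion}, move the absolute value and the supremum over $t$ inside the integral. Since $k\ge d/2$, Minkowski's inequality and Theorem \ref{thm:complex} give
\[
\|(\mA-\tmG)_*\|_{L^p(\R^d)}\le c_d\int_\R\frac{\|\mD^y_*\|_{L^p(\R^d)}}{(1+y^2)^{d/4}}\dd y\lesssim q'\sqrt d\int_\R\frac{|y|^\theta}{(1+y^2)^{\theta d/4}}\dd y.
\]
As $\theta d\ge8$, Bernoulli's inequality shows that
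\begin{equation}\label{eq:bernoulli}
(1+y^2)^{\theta d/4}\ge(1+\theta dy^2/8)^2.
\end{equation}
The last integral is therefore at most
\[
\Big(\frac8{\theta d}\Big)^{(1+\theta)/2}\int_\R\frac{|u|^\theta}{(1+u^2)^2}\dd u\lesssim\theta^{-1}d^{-(1+\theta)/2},
\]
and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
Given $p$, fix $q$ and $\theta$ satisfying \eqref{eq:theta}. Theorem \ref{thm:rate} and the triangle inequality give \eqref{eq:diff}. By Theorem \ref{thm:gauss}, the sequence $\|\mG_*\|_{L^p(\R^d)}$ is non-decreasing and bounded, and its limit $\lm(p)$ satisfies \eqref{eq:bounds}. Finally, $\tmG_*=\mG_*$, so for $\mA\in\{\mS,\mB\}$,
\[
\big|\|\mA_*\|_{L^p(\R^d)}-\|\mG_*\|_{L^p(\R^d)}\big|\le\|(\mA-\tmG)_*\|_{L^p(\R^d)}\longrightarrow0.
\]
Thus all three norms tend to $\lm(p)$. \qed

\section{Bounds for $\lm(p)$ -- Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

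\subsection{The upper bound}
This is the argument of Rota and Stein, written for Brownian motion. Let $W$ be Brownian motion in $\R^d$, normalized so that $\mG_tf(x)=\E f(x+W_t)$. Fix $T>0$ and a Schwartz function $f$. The process $\mG_{T-s}f(x+W_s)$, $0\le s\le T$, is a continuous martingale with final value $f(x+W_T)$. By Doob's inequality, the supremum $M(x)$ of its modulus satisfies $\E M(x)^p\le(p')^p\,\E|f(x+W_T)|^p$. For $0<t\le T$ the increment $W_{T-t}-W_T$ has the law of $W_t$, so
\[
|\mG_{2t}f(x)|=\big|\E\,\mG_tf(x-W_T+W_{T-t})\big|\le\E M(x-W_T).
\]
Jensen's inequality and the translation invariance of Lebesgue measure now give
\[
\int_{\R^d}\sup_{0<t\le T}|\mG_{2t}f(x)|^p\dd x\le\E\int_{\R^d}M(x-W_T)^p\dd x=\int_{\R^d}\E M(x)^p\dd x\le(p')^p\|f\|_p^p.
\]
Letting $T\to\infty$ proves \eqref{eq:doob}.

\subsection{Monotonicity}
As in \cite{CW25} we test on a tensor product, but we take a wide Gaussian $\gamma_N(s)=e^{-s^2/(4N)}$ as the extra factor. We have $\mG^{d+1}_t(f\otimes\gamma_N)=\mG^d_tf\otimes\mG^1_t\gamma_N$ and
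\[
\mG^1_t\gamma_N=(1+t/N)^{-1/2}\gamma_{N+t}\ge(1+t/N)^{-1/2}\gamma_N.
\]
Taking norms and dividing by $\|\gamma_N\|_p$, we obtain
\[
\Big\|\sup_{t>0}\,(1+t/N)^{-1/2}|\mG^d_tf|\Big\|_p\le\|\mG^{d+1}_*\|_{L^p(\R^{d+1})}\|f\|_p.
\]
The left-hand side increases to $\|\mG^d_*f\|_p$ as $N\to\infty$.

\subsection{The lower bound}
By monotonicity we may take $d=1$. The norm is at least $1$, since $\mG_tf\to f$ as $t\to0$. For the other bound we use a truncated power, one of the test functions considered in \cite{CW25}. If $f\ge0$ is even and $x\ne0$, then
\[
\mG_{x^2/2}f(x)=\int_0^\infty h(u)f(xu)\dd u,\qquad h(u)=\frac{e^{-(1-u)^2/2}+e^{-(1+u)^2/2}}{\sqrt{2\pi}}.
\]
The function $h$ decreases on $[0,\infty)$, because $h'(u)/h(u)=\tanh u-u\le0$. Let $f(x)=|x|^{-\beta}\mathbf 1_{[-1,1]}(x)$ with $0<\beta<1/p$. Then $f\in L^p(\R)$, and $f(xu)\ge u^{-\beta}f(x)$ for $0<u\le1$. Hence
\[
\mG_*f(x)\ge h(1)f(x)\int_0^1u^{-\beta}\dd u=\frac{h(1)}{1-\beta}f(x).
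\]
Letting $\beta\to1/p$ gives $\|\mG^1_*\|_{L^p(\R)}\ge h(1)p'$, and $h(1)=(1+e^{-2})/\sqrt{2\pi}>1.13/2.51>9/20$. This proves Theorem \ref{thm:gauss} and completes the proof of Theorem \ref{thm:limit}. \qed

\section{Concluding remarks -- the exact rate}\label{sec:concluding}

So far we have ignored the oscillation in \eqref{eq:inversion}. Using it on the linear Taylor term in $y$, in the spirit of the expansions in \cite{HNW}, gives the true size of the differences.

\begin{proposition}\label{pro:sharp}
Let $p\in(1,\infty)$. For all sufficiently large $d$, each of the three norms in \eqref{eq:diff} lies between $c/d$ and $C_p/d$, where $c>0$ is absolute and $C_p$ depends only on $p$.
\end{proposition}

The proof uses Stein's interpolation theorem \cite[Theorem 1.3.7]{Gr} in the following form. Let $T_\zeta$ be a family of operators on $L^2$ which is holomorphic near the strip $0\le\re\zeta\le1$ and uniformly bounded on it. Suppose that $T_\zeta$ has norm at most $A_0$ on $L^q$ for $\re\zeta=0$, and at most $A_1$ on $L^2$ for $\re\zeta=1$. Then, under \eqref{eq:theta}, $T_\theta$ has norm at most $A_0^{1-\theta}A_1^\theta$ on $L^p$. Its application to sectors below is the standard one from \cite{St70} and \cite{Cow}.

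\begin{proof}
Fix $q$ and $\theta<1$ satisfying \eqref{eq:theta} and depending only on $p$, and let $d\ge8/\theta$. Let $\tau\colon\R^d\to(0,\infty)$ be measurable with finitely many values, and put
\[
U(w)f(x)=\mG_{\tau(x)/w}f(x),\qquad\re w>0.
\]
This is a holomorphic family of bounded operators on $L^2$ and on $L^p$. For $w>0$ its norm on $L^q$ is at most $q'$. If $|\arg w|\le\pi/4$, then $w$ is a positive multiple of some $1+iy$ with $|y|\le1$, so its norm on $L^2$ is at most $3$ by \eqref{eq:doob} and \eqref{eq:L2}. Interpolating $T_\zeta=U(re^{i\phi\zeta})$, where $r>0$ and $|\phi|\le\pi/4$, we get $\|U(w)\|_{L^p(\R^d)}\le3q'$ for $|\arg w|\le\theta\pi/4$.

This sector contains the disc $|w-1|\le\theta/2$. By Cauchy's estimates, $\|U'(1)\|_{L^p(\R^d)}\lesssim_p1$, and the remainder $R(y)=U(1+iy)-U(1)-iyU'(1)$ has norm $\lesssim_py^2$ for $|y|\le\theta/4$. Using Theorem \ref{thm:complex} for $|y|>\theta/4$, we conclude that
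\[
\|R(y)\|_{L^p(\R^d)}\lesssim_py^2(1+y^2)^{(1-\theta)d/4},\qquad y\in\R.
\]
Let $\rho$ be as in the proof of Lemma \ref{lem:inversion}. Since $k>2$, we may differentiate the inversion formula for $\rho$, which gives
\[
c_d\int_\R\frac{iy\,e^{iny}}{(1+iy)^k}\dd y=\frac{\rho'(n)}{\rho(n)}=\frac{k-1-n}n\in\Big\{-\frac1n,0\Big\}.
\]
Hence \eqref{eq:inversion} with $t=t(x)=\sqrt{2d\tau(x)}$ becomes
\[
(\mA_{t(x)}-\tmG_{t(x)})f(x)=\frac{k-1-n}n\,U'(1)f(x)+c_d\int_\R\frac{e^{iny}}{(1+iy)^k}R(y)f(x)\dd y.
\]
By \eqref{eq:bernoulli}, the norm of this operator on $L^p$ is
\[
\lesssim_p\frac1d+\sqrt d\int_\R\frac{y^2}{(1+\theta dy^2/8)^2}\dd y\lesssim_p\frac1d,
\]
uniformly in $\tau$. This proves the upper bounds.

For the lower bounds, recall that the norm of a convolution operator on $L^p$ is at least the supremum of the modulus of its multiplier. At $\pi^2|\xi|^2=n$ the multiplier of $\tmG_1$ equals $e^{-1}$. By its power series, the multiplier of $\mA_1$ there equals
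\[
m_{\mA}=\sum_{j\ge0}\frac{(-1)^j}{j!}b_j,\qquad b_j=\prod_{l=0}^{j-1}\frac n{k+l}.
\]
We have $0\le n(1-b_j)\le j^2$, and $n(1-b_j)\to\binom j2+(k-n)j$ as $d\to\infty$, where $k-n\in\{0,1\}$ is fixed. Dominated convergence gives
\[
n(m_{\mS}-e^{-1})\to-\frac1{2e},\qquad n(m_{\mB}-e^{-1})\to\frac1{2e},\qquad n(m_{\mB}-m_{\mS})\to\frac1e.
\]
None of these limits is zero, and the lower bounds follow.
\end{proof}

Together with the equality $\|\mG_*\|_{L^p(\R^d)}=p'$ from \cite{CHMNW}, Proposition \ref{pro:sharp} shows that both $\|\mB_*\|_{L^p(\R^d)}$ and $\|\mS_*\|_{L^p(\R^d)}$ equal $p'+O_p(1/d)$ as $d\to\infty$.

\end{document}
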